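\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Superintegrable systems with two first order integrals in a magnetic field: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marchesiello, \v{S}nobl and Winternitz classified the static electromagnetic fields in which a charged particle has first order integrals of type $(P_1,P_2)$, $(L_3,P_3)$ or $(L_1,L_2,L_3)$ together with one more integral of low order. We give a short proof which treats classical and quantum mechanics at once and can be checked by hand. The given symmetries reduce the unknown integral to a normal form, so the general determining equations are never solved. The results for $(P_1,P_2)$ and $(L_1,L_2,L_3)$ are recovered in full, as is the first order result for $(L_3,P_3)$. The second order nonexistence statement for $(L_3,P_3)$ is false, and we replace it by the complete list of exceptions.
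\end{abstract}

\section{Introduction}

The aim of this paper is to give an elementary proof of the classification of superintegrable systems in \cite{MSW}, and to correct one part of it.

The systems in question have the Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12\,\vec v^{\,2}+V(\vec x),\qquad \vec v=\vec p+\vec A(\vec x),\qquad \vec B=\nabla\times\vec A\not\equiv0,
\end{equation}
where $\vec x=(x,y,z)$. Such a system is integrable if it has three independent integrals of motion in involution, counting $H$. It is minimally or maximally superintegrable if it has, respectively, one or two more. Independence is functional in classical mechanics. In quantum mechanics it means that the operators satisfy no nontrivial symmetrized polynomial relation. See \cite{MPW} for a review.

The main result of \cite{MSW} is spread over its Sections 3--5 and consists of three statements.
\begin{enumerate}
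\item Given commuting integrals of type $P_1,P_2$, a further first order integral exists only if $V$ is constant and $\vec B$ is uniform or helical. The helical system has no fifth integral of order at most two.
\item Given commuting integrals of type $L_3,P_3$, a further integral of order at most two exists only if $\vec B$ and $V$ are constant.
\item Integrals of type $L_1,L_2,L_3$ force $\vec B$ to be a monopole field. A further integral of order at most two exists only for the modified Coulomb potential of \cite{MC,Zw}.
\end{enumerate}
The second order assertions are obtained there from the compatibility conditions of an overdetermined system with twenty leading order parameters, and most of that computation is not printed. We know of no later proof in the same generality.

Statement 2 is true for first order integrals but fails at second order. For example,
\[
H=\tfrac12\vec p^{\,2}+(x^2+y^2)\,p_3
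\]
has $\vec B=(2y,-2x,0)$ and commutes with $xp_2-yp_1$, $p_3$ and $p_1^2+2x^2p_3$. This is a special case of a system in Table 1 of \cite{MS}. Another exception, with uniform $\vec B$ and nonconstant $V$, occurs in \cite{BS}. For the larger class of cylindrical systems \cite{FSW}, Kub\r{u} \cite{Ku} found all additional first order integrals, and the second order ones with two prescribed leading terms. First order integrals can also be approached through subgroups of the Euclidean group \cite{BPPW,Ka}.

We prove statements 1 and 3 and the first order part of statement 2, and we determine all exceptions to its second order part. The resulting theorem is stated in Section~\ref{concl}. No result of \cite{MSW} is used. The idea of simplifying an unknown integral by commuting it with a conserved momentum appears in \cite[Section 5]{MS}; in Section~\ref{cyl} we combine it with a decomposition under rotations. The trajectories and spectra computed in \cite{MSW} are not part of the classification, and we do not revisit them.

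As in \cite{MSW}, the analysis is local. The fields are real and smooth on a simply connected box in Cartesian, cylindrical or spherical coordinates, which avoids the axis or the origin in the last two cases. The potential $V$ is taken up to an additive constant.

\section{The conditions on classical and quantum integrals}\label{cond}

We write $\vec l=\vec x\times\vec p$ and $\vec\lambda=\vec x\times\vec v$. A dot denotes the derivative along the classical motion
\begin{equation}\label{eom}
\dot{\vec x}=\vec v,\qquad \dot{\vec v}=\vec B\times\vec v-\nabla V .
\end{equation}
An observable of order at most two has the form
\[
X=K_{ij}(\vec x)v_iv_j+\vec s(\vec x)\cdot\vec v+m(\vec x),\qquad K_{ij}=K_{ji}.
\]
Its \emph{leading term} is its part of highest degree in $\vec p$.

In quantum mechanics we represent a differential operator by its Weyl symbol, so that commutators become Moyal brackets \cite{Mo}. For symbols at most quadratic in $\vec p$ this bracket is exactly
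\[
X\Lambda H-\frac{\hbar^2}{24}X\Lambda^3H,\qquad
\Lambda=\overleftarrow{\partial_x}\cdot\overrightarrow{\partial_p}-\overleftarrow{\partial_p}\cdot\overrightarrow{\partial_x}.
\]
Since $\partial_p^2H$ is constant, only the terms of $\Lambda^3$ with one $p$-derivative on $H$ survive. Hence $X$ is an integral if and only if
\begin{equation}\label{int}
\dot X=q(\vec x),\qquad q=\frac{\hbar^2}{4}\,\partial_kK_{ij}\,\partial_i\partial_jA_k ,
\end{equation}
where $\hbar=0$ gives the classical case. The correction $q$ does not contain the momenta, and it vanishes when $K$ is constant. For the leading term $\vec w\cdot(\vec p\times\vec l)$, with $\vec w$ constant, we have $K_{ij}=(\vec w\cdot\vec x)\delta_{ij}-\frac12(w_ix_j+w_jx_i)$ and therefore
\begin{equation}\label{qRL}
q=-\frac{\hbar^2}{4}\,\vec w\cdot(\nabla\times\vec B).
\end{equation}
Equation \eqref{int} is linear in $X$ and has real coefficients, so complex integrals may be used freely.

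By \eqref{int}, the leading term of an integral is annihilated by $\vec p\cdot\nabla$. We use the standard description of Euclidean Killing tensors \cite{Th}:
\begin{itemize}
\item[(K)] On a connected open subset of $\mathbb R^d$, a homogeneous polynomial in the momenta with smooth coefficients which is annihilated by $\sum p_i\partial_i$ is a homogeneous polynomial of the same degree in the $p_i$ and $x_ip_j-x_jp_i$, with constant coefficients.
\end{itemize}
In particular, the space $\I$ of integrals of order at most two has finite dimension.

For a first order integral, (K) gives $\vec s=\vec\omega\times\vec x+\vec\tau$ with constant $\vec\omega,\vec\tau$. The rest of \eqref{int} reads $\nabla m=\vec B\times\vec s$ and $\vec s\cdot\nabla V=0$. Taking the curl of the first equation, we see that the integral exists if and only if
\begin{equation}\label{sym}
(\vec s\cdot\nabla)\vec B=\vec\omega\times\vec B,\qquad \vec s\cdot\nabla V=0,
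\end{equation}
that is, if and only if the motion generated by $\vec s$ preserves $\vec B$ and $V$. If $\vec s_1$ and $\vec s_2$ commute, the relation $\{v_i,v_j\}=-\epsilon_{ijk}B_k$ gives
\begin{equation}\label{inv}
\{X_1,X_2\}=\vec B\cdot(\vec s_1\times\vec s_2)
\end{equation}
for the corresponding integrals.

The solutions of \eqref{sym} form a subalgebra $\mathfrak g$ of the Euclidean algebra, whose generators of translations and rotations we denote by $P_j$ and $L_j$. Suppose that $\dim\mathfrak g\ge2$, and let $\mathfrak t$ be the ideal of translations in $\mathfrak g$. Up to a Euclidean motion there are three possibilities.
\begin{itemize}
\item If $\dim\mathfrak t\ge2$, then $\mathfrak g$ contains $P_1,P_2$.
\item If $\mathfrak t$ is spanned by $P_3$, every $\vec\omega$ is parallel to $\vec e_3$. After a shift of the origin, $\mathfrak g$ contains $L_3,P_3$.
\item If $\mathfrak t=0$, then $\mathfrak g$ embeds in $\mathfrak{so}(3)$, which has no two-dimensional subalgebra. So $\mathfrak g\cong\mathfrak{so}(3)$ generates a compact group. This group fixes the barycentre of an orbit, and with that point as the origin $\mathfrak g$ is spanned by $L_1,L_2,L_3$.
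\end{itemize}
In the first two cases we assume, as does \cite{MSW}, that the two integrals are in involution.

Let $\I_0$ be the span of $H$ and the polynomials of degree at most two in the given first order integrals. It lies in $\I$ for every $\hbar$: since $\vec s$ is affine, the symbol of a symmetrized product of two first order integrals differs from the product of their symbols by a constant. We call an integral \emph{additional} if it is not in $\I_0$.

An integral independent of the given ones is certainly additional. Conversely, for every system found below we exhibit an additional integral whose leading term is functionally independent of those of $H$ and the given integrals. This implies independence in both senses, as one sees by taking the top degree part of a Jacobian minor or of an operator relation. It therefore suffices to decide when additional integrals exist.

\section{Superintegrability in the presence of the integrals $P_1,P_2$}\label{cart}

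By \eqref{sym} and \eqref{inv} we have $\vec B=(B_1(z),B_2(z),0)$ and $V=V(z)$. For a further first order integral, \eqref{sym} becomes
\[
s_3\vec B'=\vec\omega\times\vec B,\qquad s_3V'=0,\qquad s_3=\omega_1y-\omega_2x+\tau_3 .
\]
If $s_3\equiv0$, then $\vec\omega$ is vertical and parallel to the horizontal field $\vec B$. So $\vec\omega=0$ and the integral is not additional. Hence $s_3\not\equiv0$ and $V$ is constant. If $(\omega_1,\omega_2)\neq0$, the dependence on $x,y$ forces $\vec B'=0$. Otherwise $\vec B'=\kappa\,\vec e_3\times\vec B$ with $\kappa=\omega_3/\tau_3$. In both cases, after a rotation,
\begin{equation}\label{hel}
\vec B=B_0(\cos\kappa z,\ \sin\kappa z,\ 0),\qquad V=0 .
\end{equation}
Conversely, these fields do have additional integrals.
\begin{itemize}
\item For $\kappa=0$ the field is uniform and \eqref{sym} holds for $P_1,P_2,P_3,L_1$. These four integrals do not depend on $x$. By \eqref{eom}, the real part of $(v_2+\ii v_3)\,\e^{-\ii B_0x/v_1}$ is a fifth one, which does.
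\item For $\kappa\ne0$ the field is helical. In the gauge $\vec A=-\vec B/\kappa$ we have, up to a constant,
\[
H=\tfrac12\vec p^{\,2}-\frac{B_0}{\kappa}(p_1\cos\kappa z+p_2\sin\kappa z),
\]
with the integrals $p_1$, $p_2$ and $X_3=l_3+p_3/\kappa$. All four are annihilated by $D=p_1\partial_x+p_2\partial_y$. A local fifth integral, not annihilated by $D$, is $xp_1+yp_2-\int(p_1v_1+p_2v_2)\,\mathrm dz/p_3$, where $p_3$ is expressed through $z,H,p_1,p_2$.
\end{itemize}

It remains to show that the helical system has no fifth integral of order at most two. Let $X\in\I$. Since $V=0$, the function $\dot X$ vanishes at $\vec v=0$. So $q=0$ and $X$ is a classical integral. The operators $\partial_x,\partial_y$ preserve $\I$, and by (K) any three of them lower the order of an integral. Integrals of order zero are constant. Thus $X$ is a polynomial in $x,y$, and it extends as an integral to all values of $x,y$.

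The pair $(z,p_3)$ moves as a pendulum. Given $z_0$, choose $(p_1,p_2)$ of length greater than $|B_0/\kappa|$ so that $z_0$ is a stable equilibrium. For all nearby initial data, $z$, $p_3$ and $l_3=X_3-p_3/\kappa$ are periodic, while
\[
\frac{\mathrm d}{\mathrm dt}(xp_1+yp_2)=p_1^2+p_2^2+\vec p\cdot\vec A>0 .
\]
Each period therefore translates the phase point by the same nonzero multiple of $(p_1,p_2,0)$. On the resulting line $X$ is a polynomial which takes one value infinitely often, so $DX=0$. This holds at every $z_0$ for an open set of momenta, and hence identically.

By (K) with $d=2$, we may now write $X=fH+Cp_3+F$, where $f=f(z)$ and $C,F$ are polynomials in $p_1,p_2,X_3$ with coefficients depending on $z$. Then
\[
0=\dot X=f'Hp_3+C'p_3^2+F'p_3+C\dot p_3 .
\]
Here $\dot p_3$ is a nonzero function of $z,p_1,p_2$. Comparing powers of $p_3$ gives $f'=F'=C=0$. Thus $X$ is a polynomial in $H,p_1,p_2,X_3$, as claimed.

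\section{Superintegrability in the presence of the integrals $L_3,P_3$}\label{cyl}

We use cylindrical coordinates $R,\phi,z$. By \eqref{sym} and \eqref{inv} we have $\vec B=B_\phi(R)\vec e_\phi+B_3(R)\vec e_3$ and $V=V(R)$. We choose
\[
\vec A=a(R)R\,\vec e_\phi+b(R)\,\vec e_3,\qquad B_3=(R^2a)'/R,\qquad B_\phi=-b',
\]
taking $a=B_3/2$ if $B_3$ is constant and $b=0$ if $B_\phi\equiv0$. The given integrals are then $l_3$ and $p_3$, and
\[
H=\tfrac12p_R^2+U,\qquad U=\frac{l_3^2}{2R^2}+\frac{p_3^2}{2}+al_3+bp_3+W,\qquad W=V+\tfrac12(a^2R^2+b^2).
\]
With a prime for $\partial_R$, the equations of motion are
\[
\dot R=p_R,\qquad \dot p_R=-U',\qquad \dot z=p_3+b,\qquad \dot\phi=\Omega:=\frac{l_3}{R^2}+a .
\]

The commuting operators $\partial_z$ and $\partial_\phi$ act on the complexified space $\I$ and annihilate $\I_0$. On leading terms, (K) shows that $\partial_z$ is nilpotent and that $\partial_\phi$ is diagonalizable with eigenvalues among $0,\pm\ii,\pm2\ii$. So $\partial_z$ is nilpotent on $\I$, and $\partial_\phi$ has no other eigenvalues there.

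If a nonzero eigenvalue occurs, its eigenspace contains a null vector of $\partial_z$. If none occurs, both operators are nilpotent, and they have a common null vector in $\I/\I_0$ unless this quotient is zero. Hence, if an additional integral exists, there is one such that, up to complex conjugation,
\begin{equation}\label{alt}
\partial_zX=0,\quad \partial_\phi X=\ii\nu X\quad(\nu=1,2),\qquad\text{or}\qquad \partial_zX,\ \partial_\phi X\in\I_0\quad(\nu=0).
\end{equation}

For $\nu=1,2$ the leading term is a polynomial in $p_1\pm\ii p_2$, $l_3$, $p_3$, by (K) with $d=2$. It is convenient to replace $p_1+\ii p_2$ by
\[
\Pi=p_1+\ii p_2-\ii h\,\e^{\ii\phi}=\e^{\ii\phi}(p_R-\ii G),\qquad G=h-\frac{l_3}{R},
\]
where $h(R)$ is any complex primitive of $a$. Since $G'=\Omega$, we have
\begin{equation}\label{T}
\dot\Pi=-\e^{\ii\phi}\,T,\qquad T=U'-G\Omega=\frac{R^2a'+Ra-h}{R^2}\,l_3+b'p_3+W'-ah .
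\end{equation}
If $T=0$ for some choice of $h$, then $\Pi$ is an integral. All translations then preserve the fields, and so
\begin{equation}\label{uni}
\vec B=B_0\vec e_3,\qquad V=0 .
\end{equation}
Conversely, \eqref{uni} has an additional integral of type $P_1$. We now go through the three cases of \eqref{alt}. In each of them $F$ denotes a polynomial of degree at most one in $l_3,p_3$, with coefficients depending on $R$.

\begin{itemize}
\item \emph{The case $\nu=1$.} The quadratic part of $X$ is $(p_1+\ii p_2)(\alpha l_3+\beta p_3)$, possibly zero. Therefore
\[
X=C\,\Pi+\e^{\ii\phi}F,\qquad C=\alpha l_3+\beta p_3+\gamma(R).
\]
The coefficients of $p_R^2$ and $p_R$ in \eqref{int} give $\gamma'=0$ and $F'=0$. What remains is
\begin{equation}\label{fac}
CT=\ii\,\Omega F-q\,\e^{-\ii\phi}.
\end{equation}

We claim that $q=0$. If $\alpha=0$, then $K$ is constant. If $\alpha\ne0$, the coefficient of $l_3^2$ in \eqref{fac} shows that $R^2a'+Ra-h$ is constant. Its derivative is $RB_3'$, so $B_3$ and $a$ are constant. The nonconstant part of $K$ involves only the $xy$-plane. Thus $q$ contains only second derivatives of $A_1=-ay$ and $A_2=ax$, which vanish.

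Now \eqref{fac} is an equality of products in $\mathbb C[l_3,p_3]$, and $C\neq0$ because $X\ne0$. If $C$ divides $F$, then $T$ is a constant multiple of $\Omega$, since $\deg T\le1$. A shift of $h$ then makes $T=0$, and we obtain \eqref{uni}.

Otherwise $C$ has degree one and divides $R^2\Omega=l_3+R^2a$ for every $R$. Then $R^2a$ is constant, so $B_3=0$, $a=0$ and $C=\alpha l_3$. By \eqref{fac}, $R^2T$ does not depend on $R$. By \eqref{T}, $b=c/R$ and $W=k/R$ up to additive constants. The constant in $b$ can be gauged away, which only changes $k$ and the constant in $W$. Hence
\begin{equation}\label{kep}
\vec B=\frac{c}{R^2}\,\vec e_\phi,\qquad V=\frac kR-\frac{c^2}{2R^2}.
\end{equation}
Conversely, these fields have the integral $l_3p_1-(cp_3+k)\,y/R$, with $q=0$.

\item \emph{The case $\nu=2$.} We may take $(p_1+\ii p_2)^2$ as the leading term. Then $q=0$ and
\[
X=\Pi^2+\gamma(R)\,\e^{\ii\phi}\,\Pi+\e^{2\ii\phi}F .
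\]
The coefficient of $p_R^2$ in \eqref{int} gives $\gamma'=0$, and we remove $\gamma$ by a shift of $h$. The other two coefficients give
\[
F'=2T,\qquad GT+\Omega F=0,\qquad\text{whence}\qquad (G^2F)'=0 .
\]
If $F=0$, then $T=0$ and we obtain \eqref{uni}.

Otherwise $G^2F$ is a fixed nonzero polynomial which is divisible by $l_3-Rh(R)$ for every $R$. It has finitely many linear factors, so $Rh$ is constant. Then $R^2a=-Rh$ is constant, so $a=h=0$ and $G=-l_3/R$. It follows that $F/R^2$ and $T/R$ do not depend on $R$. As before we may take $b=cR^2$ and $W=kR^2$, that is,
\begin{equation}\label{osc}
\vec B=-2cR\,\vec e_\phi,\qquad V=kR^2-\tfrac12c^2R^4 .
\end{equation}
Conversely, these fields have the integral $p_1^2+2(cp_3+k)x^2$, with $q=0$.

\item \emph{The case $\nu=0$.} Put $Y=\partial_zX$ and $Z=\partial_\phi X$. Since $\partial_\phi^2X=0$, the leading term of $X$ is invariant under rotations about the axis. The invariant leading terms of degree one are spanned by $l_3,p_3$. Those of degree two are spanned by $\vec p^{\,2}$, $l_3^2$, $l_3p_3$, $p_3^2$, $\vec l^{\,2}$ and
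\[
(\vec p\times\vec l)_3=z(p_1^2+p_2^2)-Rp_Rp_3 .
\]
The term $\vec l^{\,2}$ is excluded by $\partial_z^2X=0$. Since $X\notin\I_0$, we may subtract an element of $\I_0$ and rescale so that the leading term is $(\vec p\times\vec l)_3$. Then
\begin{gather*}
X=zY+\phi Z+\bigl(u(R)-Rp_3\bigr)p_R+F,\\
Y=2H-p_3^2+\alpha l_3+\beta p_3+\gamma,\qquad Z=\alpha_1l_3+\beta_1p_3+\gamma_1,
\end{gather*}
with constant Greek coefficients, and
\begin{equation}\label{zero}
\dot X=Y(p_3+b)+Z\Omega+(u'-p_3)p_R^2+(Rp_3-u)U'+F'p_R .
\end{equation}
The coefficients of $p_R^2$, $l_3^2$ and $p_3^2$ give
\[
u'=-b,\qquad u=-R(b+\alpha_1),\qquad 2b+Rb'+\beta=0 .
\]
The first two equations imply $Rb'=-\alpha_1$, and the third then makes $b$ constant. Hence $b=u=\alpha_1=\beta=0$.

Write $\alpha=-B_0$ and $\beta_1=-\mu$. The coefficients of $l_3p_3$ and $p_3$ give
\[
2a+Ra'=B_0+\frac{\mu}{R^2},\qquad 2W+RW'-\mu a+\gamma=0 .
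\]
By the first equation, $R^2a=\frac12B_0R^2+\mu\ln R+\mathrm{const}$, and the second one becomes $2V+RV'+B_0R^2a+\gamma=0$. Therefore
\begin{equation}\label{par}
\vec B=\Bigl(B_0+\frac{\mu}{R^2}\Bigr)\vec e_3,\qquad V=\frac{k}{R^2}-\frac{B_0^2R^2}{8}-\frac{B_0\mu}{2}\ln R .
\end{equation}
Conversely, for these fields and $F=\gamma_1=0$, the other coefficients in \eqref{zero} vanish too, and $q=0$ by \eqref{qRL}. We obtain the integral
\begin{equation}\label{parint}
X=z\,(2H-p_3^2-B_0l_3+\gamma)-p_3\,(Rp_R+\mu\phi).
\end{equation}
\end{itemize}

The reduction \eqref{alt} applies equally to the subspace of first order integrals. There only $\nu=1$ with constant $C$ can occur, so an additional first order integral forces \eqref{uni}.

\section{Superintegrability in the presence of the integrals $L_1,L_2,L_3$}\label{sph}

Let $r=|\vec x|$ and $\vec n=\vec x/r$. At a point $\vec x$, condition \eqref{sym} for the rotation about $\vec x$ reads $\vec x\times\vec B=0$. So $\vec B$ is radial, and its invariance together with $\nabla\cdot\vec B=0$ gives
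\begin{equation}\label{mon}
\vec B=g\,\frac{\vec x}{r^3}\quad(g\ne0),\qquad V=V(r).
\end{equation}
For these fields
\[
\dot{\vec v}=\frac{g\vec\lambda}{r^3}-V'\vec n,\qquad \dot{\vec n}=\frac{\vec\lambda\times\vec n}{r^2},\qquad \dot{\vec\lambda}=-g\,\dot{\vec n}.
\]
The given integrals are thus the components of Poincar\'e's vector $\vec J=\vec\lambda+g\vec n$, and we have the familiar identity
\begin{equation}\label{vJ}
\frac{\mathrm d}{\mathrm dt}(\vec v\times\vec J)=Q(r)\,\dot{\vec n},\qquad Q(r)=r^2V'+\frac{g^2}{r}.
\end{equation}

Let $X\in\I$ be real. By (K), after subtracting a multiple of $H$ and a quadratic form in $\vec J$, we have
\[
X=\vec v\cdot M\vec v+\vec v\cdot N\vec J+\vec w\cdot(\vec v\times\vec J)+\vec s\cdot\vec v+m .
\]
Here $\vec w$ is a constant vector and $M,N$ are constant symmetric traceless matrices. No trace is needed in $N$, because $\vec v\cdot\vec J=g\,\vec v\cdot\vec n$ has order one. The terms of \eqref{int} quadratic in $\vec v$ are
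\begin{equation}\label{quad}
v_iv_j\,\partial_is_j=-g\,\Bigl(2\,\frac{\vec\lambda\cdot M\vec v}{r^3}+\frac{\vec\lambda\cdot N\vec\lambda}{r^3}\Bigr).
\end{equation}

We first show that $M=N=0$. For a quadratic form $E_{ij}v_iv_j$ with $E_{ij}=E_{ji}$, put
\[
S=\partial_y^2E_{11}+\partial_x^2E_{22}-2\,\partial_x\partial_yE_{12}.
\]
In every orthonormal frame, $S$ vanishes for the left side of \eqref{quad}, by equality of mixed derivatives. This is one of Saint-Venant's compatibility conditions from elasticity. The two fractions on the right contribute functions which are analytic on $\mathbb R^3\setminus\{0\}$ and homogeneous of degrees $-4$ and $-3$. Each contribution must therefore vanish separately, everywhere and in every frame. So we may diagonalize $M$ and $N$ one at a time.

To compute $S$ we may set $v_3=0$, so that $\vec\lambda=(-zv_2,\ zv_1,\ xv_2-yv_1)$.
\begin{itemize}
\item For diagonal $M$, the first fraction is $(M_2-M_1)\,z\,v_1v_2/r^3$. It has $S=15(M_1-M_2)\,xyz/r^7$, so $M_1=M_2$.
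\item For diagonal $N$, the second fraction is
\[
\frac{N_1z^2v_2^2+N_2z^2v_1^2+N_3(xv_2-yv_1)^2}{r^3}.
\]
At the point $(0,0,1)$ it has $S=6N_3-3N_1-3N_2=9N_3$, so $N_3=0$.
\end{itemize}
Permuting the axes cyclically and using $\operatorname{tr}M=0$, we get $M=N=0$.

Now \eqref{quad} and (K) give $\vec s=\vec\omega\times\vec x+\vec\tau$. After subtracting $\vec\omega\cdot\vec J$ from $X$, we have $\vec s=\vec\tau$. By \eqref{vJ}, the terms of \eqref{int} linear in $\vec v$ are
\[
Q\,\nabla(\vec w\cdot\vec n)+g\,\frac{\vec\tau\times\vec x}{r^3}+\nabla m=0 .
\]
The curl of this equation is
\[
\frac{Q'}{r}\,\vec n\times\vec w+g\,\frac{3(\vec\tau\cdot\vec n)\vec n-\vec\tau}{r^3}=0 .
\]
Its radial component gives $\vec\tau=0$, and then $Q'\,\vec n\times\vec w=0$. If $\vec w=0$, then $m$ is constant and $X$ is not additional. Hence an additional integral requires $Q$ to be constant, that is,
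\begin{equation}\label{micz}
V=\frac{g^2}{2r^2}-\frac Qr .
\end{equation}

Conversely, for this potential \eqref{vJ} shows that the Laplace--Runge--Lenz vector $\vec v\times\vec J-Q\vec n$ is conserved. Its components are also quantum integrals, by \eqref{qRL} and $\nabla\times\vec B=0$. The leading terms $\vec p^{\,2}$, $l_1$, $l_2$, $l_3$, $(\vec p\times\vec l)_3$ are independent, so the system is maximally superintegrable.

\section{Conclusions}\label{concl}

Sections~\ref{cond}--\ref{sph} prove the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let the classical or quantum system \eqref{ham} have two independent first order integrals. Then, up to a Euclidean motion, it has first order integrals of type $(P_1,P_2)$, $(L_3,P_3)$ or $(L_1,L_2,L_3)$.}
\begin{enumerate}
\item \emph{Suppose that it has commuting integrals of type $P_1,P_2$. A further independent first order integral exists if and only if the fields are \eqref{hel}, up to a rotation. Both the uniform and the helical system have, locally, a nonpolynomial fifth classical integral. The helical system has no fifth integral of order at most two.}
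\item \emph{Suppose that it has commuting integrals of type $L_3,P_3$. A further independent first order integral exists if and only if the fields are \eqref{uni}. One of order at most two exists if and only if they are \eqref{uni}, \eqref{kep}, \eqref{osc} or \eqref{par}.}
\item \emph{It has integrals of type $L_1,L_2,L_3$ if and only if the fields are \eqref{mon}, and it is then at least minimally superintegrable. A fifth independent integral of order at most two exists if and only if $V$ is given by \eqref{micz}.}
\end{enumerate}

In particular, the classical and quantum lists coincide.

The families \eqref{kep}, \eqref{osc} and \eqref{par} are missing from \cite{MSW}. The first two are the planar Coulomb problem and oscillator with the coupling constant replaced by $cp_3+k$, a construction used in \cite{MS}. The family \eqref{par} with $\mu=0$ belongs to the circular parabolic class of \cite{BS}. For $\mu\ne0$ the integral \eqref{parint} contains the angle $\phi$, so it is not single valued on a domain which encircles the axis. We claim no priority for the individual systems; what Section~\ref{cyl} adds is a proof that the list is complete.

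\end{document}
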